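\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\Gt}{G_\theta}
\newcommand{\Uals}{\{U_\alpha\}_{\alpha\in\Phi}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Defn}[1]{{\boldmath\bfseries#1}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
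\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Curtis--Tits--Phan theorem in all degrees\\ for involutions of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be a tame involution of a Kac--Moody group $G$ that exchanges the halves of the twin building. We prove that the centralizer $\Gt$ has, in every degree, the homology of the complex of groups formed by the centralizers of $\theta$ in spherical Levi subgroups. This holds integrally over infinite fields and away from the characteristic over finite fields, with no condition on the diagram or on the size of the field. The proof also reduces the conjugacy classification of such involutions to spherical Levi subgroups. For unitary forms over finite fields we deduce rational acyclicity and a form of Ennola duality.
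\end{abstract}

\section{Introduction}

The theorems of Curtis--Tits and of Phan \cite{Phan} present a group of Lie type as the universal completion of an amalgam of small subgroups. Bennett, Gramlich, Hoffman and Shpectorov \cite{BGHS} traced both theorems to one construction. An involution $\theta$ of a group $G$ exchanges the halves of a twin building, and its centralizer $\Gt$ acts on the \emph{Phan residues}, which are the residues that $\theta$ maps to opposite ones. When this geometry is simply connected, the action gives a presentation of $\Gt$.

Gramlich, Horn and M\"uhlherr \cite{GHM} developed this theory for abstract involutions, called quasi-flips, of arbitrary groups with an RGD system. For $2$-spherical diagrams and suitable fields they proved that the geometry is connected, and over finite fields they deduced that $\Gt$ is finitely generated. Simple connectedness for a special class of flips is treated in \cite{DM}, and higher connectivity in type $A_n$ in \cite{DGM}. Marchionna \cite{Mar} has recently proved high acyclicity for the related complex of chambers opposite a given one. Results of this kind need large fields, and they reach only as many degrees as the sphericity of the diagram allows. Some restriction is unavoidable: if the diagram is not $2$-spherical, the Phan geometry can be disconnected and $\Gt$ infinitely generated \cite[Section~7]{GHM}.

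\bigskip
In this article we show that both restrictions disappear in homology. Let $\mcP$ be the poset of spherical Phan residues in the positive half of the twin building. The stabilizer in $\Gt$ of such a residue is the centralizer of $\theta$ in a spherical Levi subgroup. We assume that $\theta$ is \emph{tame} (Definition~\ref{def:tame}). This is automatic if the root groups have odd order. It is also automatic for linear involutions of split Kac--Moody groups in characteristic other than two, and for semi-linear ones in every characteristic. (The remaining terms are defined in Section~\ref{sec:basics}.)

\bigskip\noindent{\bf Theorem \ref{thm:main}.}
{\em Let $(G,\Uals,T)$ be an RGD system of arbitrary type, let $\theta$ be a tame quasi-flip of $G$, and let $A$ be an abelian group. Suppose that
\begin{itemize}
\item the root groups are finite and their orders are invertible on $A$, or
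\item $G$ is a split Kac--Moody group over an infinite field and $\theta$ is algebraic.
\end{itemize}
Then the natural map $H_i^{\Gt}(|\mcP|;A)\to H_i(\Gt;A)$ is an isomorphism for every $i\geq 0$.}

\bigskip
Three special situations were understood before. For compact forms of complex Kac--Moody groups every residue is a Phan residue, and the corresponding decomposition of the topological classifying space is due to Kitchloo; see \cite{BK}. For the involution exchanging the factors of $G\times G$ over a finite field one recovers a decomposition of $BG$ due to Foley \cite{Foley}. In affine type the prototype is Knudson's theorem \cite{Knu} that $\mathrm{SL}_n(k[x])$ and $\mathrm{SL}_n(k)$ have the same homology for infinite $k$, which builds on Soul\'e's work \cite{Soule}.

\bigskip
The argument in degree zero needs only tameness, and it bears on the classification of involutions that motivates \cite{HW}, \cite{KW} and \cite{GHM}. Let $\mcI$ be the set of involutions in the coset $G\theta$ of $G\rtimes\Z/2$. Let $\mcI_J$ consist of those that exchange the two standard residues of type $J$, and let $L_J$ be the standard Levi subgroup.

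\bigskip\noindent{\bf Theorem \ref{thm:witt}.}
{\em If all elements of $\mcI$ are tame, then the natural map $\colim_J\,\mcI_J/L_J\to\mcI/G$ is bijective, where $J$ runs through the $\theta$-stable spherical subsets of $S$.}

\bigskip
Thus two such involutions are conjugate exactly when they are linked by a chain of conjugations inside spherical Levi subgroups. This is an analogue of Witt's chain equivalence theorem for quadratic forms, and it holds even where the Phan geometry is disconnected.

\bigskip
For the unitary forms, to which Phan's theorem refers, the decomposition becomes explicit. The last assertion below extends to Kac--Moody groups a case of the Ennola-type equivalences of Broto, M{\o}ller and Oliver \cite{BMO} for finite groups.

\bigskip\noindent{\bf Theorems \ref{thm:unitary} and \ref{thm:ennola}.}
{\em Let $G$ be any split Kac--Moody group over $\F_{q^2}$, where $q$ is a power of $p$, and let $\Gt$ be its unitary form. Then $\hocolim_J B(L_J)_\theta\to B\Gt$ is an isomorphism on homology with coefficients in $\Z[1/p]$. In particular $\Gt$ is rationally acyclic. If $\ell$ is an odd prime dividing $q^d+1$ for some odd $d$, then the inclusion $\Gt\to G$ is an isomorphism on homology with coefficients in $\F_\ell$.}

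\bigskip
The proof of Theorem~\ref{thm:main} does not study the connectivity of $\mcP$. We resolve $\Z$ by the Steinberg modules of all spherical residues and filter this resolution by twisted involutions of the Weyl group. Outside the finite standard parabolic subgroups, the terms of each layer cancel in pairs in equivariant homology. The filtration is a variant of those in \cite{DM} and \cite{GHM}. The cancellation uses Reeder's description \cite{Ree} of the restriction of a Steinberg module to a parabolic subgroup and, over infinite fields, the method of Nesterenko and Suslin \cite{NS} in a form close to that of Schlichting \cite{Sch}.

Our results concern homology; they give neither a presentation of $\Gt$ nor its finiteness length. Over finite fields the characteristic must be inverted (Example~\ref{ex:nagao}). We leave open the case of involutions that are not tame, and Ennola duality at the remaining primes.

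\section{Basics}\label{sec:basics}

\subsubsection*{RGD systems}

Throughout, $(G,\Uals,T)$ is an RGD system of type $(W,S)$ with $S$ finite. Its twin building is $(\mcC_+,\mcC_-,\delta^*)$, with standard chambers $c_\pm$. We write $l$ for the length function, and $w_J$ for the longest element of $W_J$ when $J$ is spherical. For a chamber $c=gc_\pm$ put $U_c:=gU_\pm g^{-1}$. A spherical residue $R$ has stabilizer $G_R$ and \Defn{unipotent radical} $U_R:=\bigcap_{c\in R}U_c$.

Each twin apartment $\Sigma$ comes with root groups $U_\alpha$ indexed by its twin roots. Let $R$ be a residue meeting $\Sigma$. We say that $\alpha$ \Defn{cuts} $R$ if both $\alpha$ and $-\alpha$ meet $R$, and that $\alpha$ \Defn{contains} $R$ if it contains $R\cap\Sigma$. We use the following standard facts; see \cite[Chapter~8]{AB}, \cite{CR} and \cite[Chapter~6]{Remy}.

\begin{description}
\item[(R1)] If $R$ is spherical and meets $\Sigma$, then $G_R=L_R\ltimes U_R$, where $L_R$ is generated by the fixator of $\Sigma$ and the $U_\alpha$ with $\alpha$ cutting $R$. If $\alpha$ contains $R$, then $U_\alpha\leq U_R$. The group $G$ is transitive on pairs of opposite residues of spherical type $J$, and the stabilizer of the standard pair is the Levi subgroup $L_J:=L_{R_J(c_+)}$.
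\item[(R2)] Let $Q\subseteq R$ be spherical residues meeting $\Sigma$. Then $U_Q/U_R$ is generated by the images of the $U_\alpha$ with $\alpha$ containing $Q$ and cutting $R$. It acts simply transitively on the residues of $R$ that are opposite $Q$ in $R$.
\item[(R3)] For $c\in\Sigma_+$ and $d\in\Sigma_-$ let $\Psi(c,d)$ be the finite set of twin roots containing both. In a suitable order, multiplication is a bijection $\prod_{\alpha\in\Psi(c,d)}U_\alpha\to U_c\cap U_d$. This group acts simply transitively on the twin apartments containing $c$ and $d$.
\end{description}

Given such $c,d$ with $\delta^*(c,d)=w$, we identify the twin roots of $\Sigma$ with $\Phi$ so that those containing $c$ form $\Phi^+$. Then those containing $d$ form $w\Phi^-$. Those cutting $R_J(c)$ form $\Phi_J$, and those cutting $R_J(d)$ form $w\Phi_J$.

\subsubsection*{Split Kac--Moody groups}

Let $G$ be a split Kac--Moody group over a field $k$ \cite{Tits}. Its root groups are one-dimensional vector spaces over $k$, and the product in (R3) may be taken in any order. For $\Psi=\Psi(c,d)$ put
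\[
\lambda_\Psi:=\sum_{\alpha\in\Psi}\alpha^\vee,\qquad \lambda_\Psi(t):=\prod_{\alpha\in\Psi}\alpha^\vee(t)\quad(t\in k^\times).
\]
The \Defn{weight} of $\beta\in\Psi=\Phi^+\cap w\Phi^-$ is $\langle\beta,\lambda_\Psi\rangle=\hgt(\beta)-\hgt(w^{-1}\beta)$, a positive integer. By the commutator relations, the subgroups generated by the root groups of weight at least $n$ form a finite central series of $U_c\cap U_d$. We call it the \Defn{weight filtration}. Its $n$-th quotient is the direct sum of the root groups of weight $n$, and $\lambda_\Psi(t)$ acts on it as the scalar $t^n$.

\subsubsection*{Quasi-flips}

A \Defn{quasi-flip} is an automorphism $\theta$ of $G$ with $\theta^2=\mathrm{id}$ that carries the root group datum to a conjugate of its opposite. That is, there are $x\in G$ and an automorphism of $(W,S)$, again written $\theta$, such that
\[
x^{-1}\theta(T)x=T,\qquad x^{-1}\theta(U_\alpha)x=U_{-\theta(\alpha)}\quad(\alpha\in\Phi).
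\]
In \cite[Section~3]{GHM} the condition is imposed on Borel subgroups only; we impose it on root groups, as is the case for the standard automorphisms in \cite[Theorem~4.1]{Cap}. A quasi-flip induces an involution of the twin building that exchanges the halves and transforms distances and codistances by $\theta$. Moreover $\theta(U_R)=U_{\theta R}$. We write $H_\theta$ for the fixed group of a $\theta$-stable subgroup $H$, and abbreviate
\[
\Gamma:=\Gt,\qquad \Gamma_R:=\Gamma\cap G_R .
\]

Suppose that $G$ is split Kac--Moody over $k$. We call $\theta$ \Defn{algebraic} if the diagram automorphism preserves the Cartan matrix and there is $\sigma\in\mathrm{Aut}(k)$ with $\sigma^2=\mathrm{id}$ such that $\theta$ is $\sigma$-semi-linear on all root groups. Then $\theta(\alpha^\vee(t))=(\theta\alpha)^\vee(\sigma t)$ for the twin roots $\alpha$ of any twin apartment, since $\alpha^\vee(t)=\mu(tu)\mu(u)^{-1}$ for $1\neq u\in U_\alpha$, with $\mu$ as in the RGD axioms.

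Let $\mcR$ be the poset of spherical residues of $\mcC_+$, ordered by inclusion. Its geometric realization $|\mcR|$ is contractible \cite{Davis}. A residue $R$ of type $J$ is a \Defn{Phan residue} if $\theta R$ is opposite $R$, that is, if $\theta(J)=J$ and $\delta^*(R,\theta R)=W_J$. The spherical Phan residues form the subposet $\mcP\subseteq\mcR$. For a $\Gamma$-complex $Z$ we put $H_*^\Gamma(Z;A):=H_*(E\Gamma\times_\Gamma Z;A)$.

\section{Twisted involutions and cores of residues}

Let $R\in\mcR$ have type $J$. The set $\delta^*(R,\theta R)$ is a finite double coset $W_JwW_{\theta(J)}$ \cite[Section~5.8]{AB}. Let $m(R)$ be its longest element. It is the only element of the double coset whose left descents include $J$ and whose right descents include $\theta(J)$. The identity
\begin{equation}\label{eq:sym}
\delta^*(\theta d,\theta c)=\theta(\delta^*(c,d))^{-1}\qquad(c\in R,\ d\in\theta R)
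\end{equation}
shows that $m(R)$ is a \Defn{twisted involution}, meaning $\theta(m(R))=m(R)^{-1}$. If $R'\subseteq R$, then either $m(R')=m(R)$ or $l(m(R'))<l(m(R))$.

For a twisted involution $m$ let $D(m)$ be its set of left descents. This set is spherical, and $\theta(D(m))$ is the set of right descents. The map $\iota_m(w):=m\theta(w)m^{-1}$ is an automorphism of $W$ whose square is the identity.

\begin{defn}
The \Defn{core} of $R\in\mcR$ is
$R^\circ:=\{c\in R\mid \delta^*(c,d)=m(R)\text{ for some }d\in\theta R\}$.
\end{defn}

This is the projection of $\theta R$ onto $R$. We record its properties in the form in which they are needed.

\begin{lemma}\label{lem:core}
Let $R\in\mcR$ have type $J$, and put $m:=m(R)$ and $K:=\{s\in J\mid\iota_m(s)\in J\}$.
\begin{enumerate}
\item The core $R^\circ$ is a residue of type $K$, with $m(R^\circ)=m$ and $\Gamma_{R^\circ}=\Gamma_R$.
\item Let $\Sigma$ be a twin apartment meeting $R^\circ$ and $\theta R^\circ$. Every twin root that contains $R^\circ$ and cuts $R$ contains $\theta R$.
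\item The twin roots of $\Sigma$ containing both $R^\circ$ and $\theta R^\circ$ form a set $\Psi(c',d)$ with $c'\in R^\circ$ and $d\in\theta R^\circ$. This set is stable under the reflections in the roots that cut $R^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:roots}
\Phi_J\cap m\Phi_{\theta(J)}=\Phi_K=m\Phi_{\theta(K)}.
\end{equation}
Both $-m^{-1}\Phi_J^+$ and $-m\Phi_{\theta(J)}^+$ consist of positive roots. Let $\alpha\in\Phi_J^+$ with $\gamma:=-m^{-1}\alpha\in\Phi^+_{\theta(J)}$, and let $t$ lie in the support of $\gamma$. The positive root $-m\alpha_t$ occurs in $\alpha$ with positive coefficient, so it lies in $\Phi_J^+$. Expand it in simple roots and apply $-m^{-1}$. This writes $\alpha_t$ as a positive combination of distinct positive roots, so there is only one term. Hence $-m\alpha_t=\alpha_s$ with $s\in J$ and $\iota_m(s)=\theta(t)\in J$. Therefore $\alpha\in\Phi_K$. The other inclusions in \eqref{eq:roots} follow from $\iota_m(K)=K$. Intersections of parabolic subgroups are generated by reflections, so also $W_J\cap mW_{\theta(J)}m^{-1}=W_K$.

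(1) Choose $c\in R$ and $d\in\theta R$ with $\delta^*(c,d)=m$. Let $e\in R$ be at distance $y\in W_J$ from $c$. Since $l(y^{-1}m)=l(m)-l(y)$, the twin building axioms give $\delta^*(e,d)=y^{-1}m$. So $\delta^*(e,\theta R)=y^{-1}mW_{\theta(J)}$, and this coset contains $m$ if and only if $y\in W_K$. Thus $R^\circ=R_K(c)$. By \eqref{eq:sym} we have $\theta d\in R^\circ$, whence $m(R^\circ)=m$. Finally, $R$ and $R^\circ$ determine each other $\Gamma$-equivariantly.

(2) The codistances between $R^\circ\cap\Sigma$ and $\theta R^\circ\cap\Sigma$ exhaust the double coset. We may therefore take $c,d\in\Sigma$ and use the coordinates of Section~\ref{sec:basics}. The roots in question form $\Phi_J^+\setminus\Phi_K$. They lie in $m\Phi^-$, so they contain $d$. By \eqref{eq:roots} they do not cut $\theta R$.

(3) By \eqref{eq:roots} the set in question is $(\Phi^+\cap m\Phi^-)\setminus\Phi_K$, and it is stable under $W_K=mW_{\theta(K)}m^{-1}$. As $\Phi_K^+\subseteq m\Phi^-$, it equals $w_K\Phi^+\cap m\Phi^-$. Take for $c'$ the chamber of $\Sigma$ at distance $w_K$ from $c$.
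\end{proof}

Write $\mcR_J^m$ for the set of $R\in\mcR$ of type $J$ with $m(R)=m$. It is empty unless $J\subseteq D(m)$. The next lemma provides the pairing that drives the proof; its first step goes back to Springer \cite{Spr}.

\begin{lemma}\label{lem:pairing}
Let $m$ be a twisted involution that lies in no finite standard parabolic subgroup. Then there is $s\in D(m)$ with the following property. For every $J\subseteq D(m)\setminus\{s\}$, inclusion of residues defines a $\Gamma$-equivariant bijection $\mcR_J^m\to\mcR^m_{J\cup\{s\}}$, and corresponding residues have the same core.
\end{lemma}

\begin{proof}
Put $D:=D(m)$, and suppose first that $\iota_m(D)\subseteq S$. For $t\in D$ we have $\iota_m(t)m=m\theta(t)$, which is shorter than $m$. Hence $\iota_m(D)=D$ and $W_Dm=mW_{\theta(D)}$. Let $w$ be the shortest element of this coset. Then $m=ww_{\theta(D)}$ with lengths adding, so every left descent of $w$ belongs to $D$. Since $w$ is shortest in $W_Dw$, this forces $w=1$ and $m\in W_D$, contrary to the hypothesis.

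So there is $s\in D$ with $\iota_m(s)\notin S$. As $\iota_m^2=\mathrm{id}$, the sets $J$ and $J\cup\{s\}$ give the same $K$ in Lemma~\ref{lem:core}. Let $R\in\mcR_J^m$ and let $R'\supseteq R$ have type $J\cup\{s\}$. Since $J\cup\{s\}\subseteq D$, we have $m(R')=m$. Then $R^\circ\subseteq R'^\circ$, and these are equal because they have the same type. Conversely, for $R'\in\mcR^m_{J\cup\{s\}}$ the $J$-residue containing $R'^\circ$ lies in $\mcR_J^m$. The two constructions are mutually inverse.
\end{proof}

Let $\mcR_0$ be the set of $R\in\mcR$ for which $m(R)$ lies in a finite standard parabolic subgroup.

\begin{lemma}\label{lem:closure}
The set $\mcR_0$ is closed under passing to subresidues, and the inclusion $|\mcP|\to|\mcR_0|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $R\in\mcR_0$ and let $I$ be the support of $m(R)$. It is spherical and $\theta$-stable, and it contains the type of $R$. The $I$-residue $\bar R\supseteq R$ satisfies $\delta^*(\bar R,\theta\bar R)=W_I$. So $\bar R\in\mcP$, and all subresidues of $R$ lie in $\mcR_0$. If a Phan residue of type $I'$ contains $R$, then $m(R)\in W_{I'}$ and $I\subseteq I'$. Thus $\bar R$ is the smallest Phan residue containing $R$, and the closure operator $R\mapsto\bar R$ gives a deformation retraction onto $|\mcP|$.
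\end{proof}

\section{Tame quasi-flips and $\theta$-stability}

For $R\in\mcR$ consider the $\theta$-stable group $V_R:=U_R\cap U_{\theta R}$.

\begin{defn}\label{def:tame}
The quasi-flip $\theta$ is \Defn{tame} if $H^1(\langle\theta\rangle,V_R)$ is trivial for all $R\in\mcR$. Explicitly, every $v\in V_R$ with $\theta(v)=v^{-1}$ equals $x\theta(x)^{-1}$ for some $x\in V_R$.
\end{defn}

Compare the next lemma with the construction of $\theta$-stable apartments in \cite[Section~6]{GHM}.

\begin{lemma}\label{lem:stable}
If $H^1(\langle\theta\rangle,V_c)$ is trivial for a chamber $c$, then $c$ lies in a $\theta$-stable twin apartment.
\end{lemma}

\begin{proof}
Let $\Sigma$ contain $c$ and $\theta c$. By (R3) we have $\theta\Sigma=v\Sigma$ for a unique $v\in V_c$, and applying $\theta$ gives $\theta(v)v=1$. If $v=x\theta(x)^{-1}$, then $\theta(x)^{-1}\Sigma$ is $\theta$-stable.
\end{proof}

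\begin{prop}\label{prop:tame}
A quasi-flip $\theta$ is tame in each of the following cases.
\begin{enumerate}
\item The root groups are finite of odd order.
\item $G$ is split Kac--Moody over $k$, $\theta$ is algebraic, and $\charac k\neq2$ or $\sigma\neq\mathrm{id}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (R3) the group $V_R$ has odd order. Take for $x$ the square root of $v$ in $\langle v\rangle$.

(2) A $\sigma$-semi-linear involution of a $k$-vector space has trivial $H^1$, by averaging or by the additive form of Hilbert's Theorem 90. It is therefore enough to find a finite $\theta$-stable central series of $V_R$ whose quotients are vector spaces with semi-linear action of $\theta$.

First let $R=\{c\}$, and take $\Sigma$ and $v$ as in the proof of Lemma~\ref{lem:stable}. The automorphism $g\mapsto v^{-1}\theta(g)v$ permutes the root groups of $\Sigma$ semi-linearly. It preserves $\Psi(c,\theta c)$, hence the weights. Conjugation by $v$ is trivial on the quotients of the weight filtration of $V_c$. So this filtration is as required, and $\theta$-stable twin apartments exist through every chamber.

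For general $R$ choose a $\theta$-stable $\Sigma$ meeting $R^\circ$, and let $\Psi$ be the set in Lemma~\ref{lem:core}(3). By (R1) and (R3),
\begin{equation}\label{eq:VQ}
V_{R^\circ}=\prod_{\alpha\in\Psi}U_\alpha .
\end{equation}
By Lemma~\ref{lem:core}(2) and its image under $\theta$, the set $\Psi$ splits into three parts. The roots of $\Psi_1$ cut $R$ and contain $\theta R$, those of $\Psi_2$ cut $\theta R$ and contain $R$, and those of $\Psi_0$ contain both. Write an element of $V_R$ correspondingly as $u_1u_0u_2$. Then $u_1\in L_R\cap U_R=1$, and likewise $u_2=1$. Hence $V_R=\prod_{\alpha\in\Psi_0}U_\alpha$. As $\theta$ permutes $\Psi$ and $\Psi_0$, the weight filtration of $V_{R^\circ}$ induces the required series.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\theta$ be tame and $R\in\mcR$. Then $(V_{R^\circ})_\theta$ acts transitively on the set of residues of $R$ that are opposite $R^\circ$ in $R$.
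\end{prop}

\begin{proof}
Choose a twin apartment meeting $R^\circ$ and $\theta R^\circ$. Let $\alpha$ contain $R^\circ$ and cut $R$, and let $u\in U_\alpha$. By (R2) it suffices to find an element of $(V_{R^\circ})_\theta$ in $uU_R$.

Lemma~\ref{lem:core}(2) gives $u\in U_{R^\circ}\cap U_{\theta R}$, so $\theta(u)\in U_{\theta R^\circ}\cap U_R$. Put $y:=u\theta(u)$, an element of $V_{R^\circ}\cap uU_R$. The element
\[
v:=y^{-1}\theta(y)=\theta(u)^{-1}u^{-1}\theta(u)u
\]
lies in $V_R$, because $u$ normalizes $U_R$ and $\theta(u)$ normalizes $U_{\theta R}$. It satisfies $\theta(v)=v^{-1}$, so $v=x\theta(x)^{-1}$ with $x\in V_R$. Then $yx$ is fixed by $\theta$ and lies in $V_{R^\circ}\cap uU_R$.
\end{proof}

\section{Steinberg modules}

The \Defn{Steinberg module} $\St(R)$ of $R\in\mcR$ is the group of finitely supported functions $R\to\Z$ whose sum over each panel of $R$ is zero. For a single chamber it is $\Z$. If $Q\subseteq R$, restriction of functions maps $\St(R)$ to $\St(Q)$.

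We recall the Solomon--Tits theorem \cite[Chapter~4]{AB}. If $R$ has rank $n$, the poset of its proper subresidues has reduced homology only in degree $n-1$, where it is $\St(R)$. For $c\in R$, restriction to the chambers opposite $c$ identifies $\St(R)$ with the free abelian group on those chambers. A basis is given by the classes $[\Sigma]=\sum_{e\in\Sigma}(-1)^{l(c,e)}e$ of the apartments $\Sigma$ of $R$ through $c$.

Order $S$. Let $\mathcal F\subseteq\mcR$ be $\Gamma$-invariant and closed under passing to subresidues. Define a complex of $\Z\Gamma$-modules by
\[
C_n(\mathcal F):=\bigoplus_{R\in\mathcal F\text{ of rank }n}\St(R),\qquad
\partial f:=\sum_{i=1}^n(-1)^i\sum_{R'}f|_{R'} .
\]
Here $f\in\St(R)$, the type of $R$ is $J=\{s_1<\dots<s_n\}$, and the inner sum runs through the subresidues $R'\subseteq R$ of type $J\setminus\{s_i\}$.

\begin{lemma}\label{lem:complex}
There is a $\Gamma$-equivariant quasi-isomorphism, natural in $\mathcal F$, from $C(\mathcal F)$ to the simplicial chain complex of $|\mathcal F|$.
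\end{lemma}

\begin{proof}
Send $f\in\St(R)$ to
\[
\sum_{c\in R}f(c)\sum_{\pi\in\mathrm{Sym}_n}\mathrm{sgn}(\pi)\,\bigl(\{c\}\subset R_{\{s_{\pi1}\}}(c)\subset R_{\{s_{\pi1},s_{\pi2}\}}(c)\subset\dots\subset R\bigr).
\]
In the boundary of this chain, the terms omitting the first vertex cancel because the panel sums vanish. The terms omitting an intermediate vertex cancel in pairs. The terms omitting $R$ give the image of $\partial f$. So we have a chain map. Filter the simplicial chains by the rank of the largest vertex. On the quotients of the filtration, the map is a quasi-isomorphism by the Solomon--Tits theorem.
\end{proof}

The following is a geometric form of Reeder's decomposition \cite{Ree}.

\begin{lemma}\label{lem:reeder}
Let $Q\subseteq R$ be spherical residues, and let $\Omega$ be the set of residues of $R$ opposite $Q$ in $R$. Restriction is an isomorphism $\St(R)\to\bigoplus_{\omega\in\Omega}\St(\omega)$. Under it, the restriction $\St(R)\to\St(Q)$ becomes, up to one global sign, the sum of the isomorphisms $\St(\omega)\to\St(Q)$ induced by $\proj_Q$.
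\end{lemma}

\begin{proof}
Fix $c\in Q$. Each chamber opposite $c$ in $R$ lies in exactly one $\omega\in\Omega$. The ones in $\omega$ are precisely the chambers opposite $\proj_\omega c$ in $\omega$. Applying the Solomon--Tits theorem to $R$ and to each $\omega$ gives the first claim.

An apartment $\Sigma$ through $c$ meets exactly one $\omega\in\Omega$, and $\proj_Q$ maps $\Sigma\cap\omega$ bijectively onto $\Sigma\cap Q$. It lowers the distance from $c$ by $l(w_J)-l(w_K)$, where $J$ and $K$ are the types of $R$ and $Q$. This proves the second claim on the basis elements $[\Sigma]$.
\end{proof}

\section{The homology decomposition}

Over infinite fields, the homology of unipotent groups is disposed of by the following version of an argument of Nesterenko and Suslin \cite{NS}; see also \cite{Sch}.

\begin{lemma}\label{lem:NS}
Let $k_0$ be an infinite field, and let $k_0^\times$ act on a group $V$. Suppose that $V$ has a finite invariant central series, each quotient of which embeds equivariantly in a $k_0$-vector space on which $t$ acts as $t^n$ for some $n\geq1$. Then for every field $A$ and every $b>0$, some element $z\in\Z[k_0^\times]$ of augmentation $1$ annihilates $H_b(V;A)$.
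\end{lemma}

\begin{proof}
Call a map between abelian groups polynomial of degree at most $d$ if all its $(d+1)$-fold differences vanish. A composite of polynomial maps is polynomial. Let $M$ be the direct sum of the quotients of the series. The action, extended by zero at $t=0$, is a polynomial map $k_0\to\End(M)$.

The map $f\mapsto H_b(f;A)$ on $\End(M)$ is polynomial of degree at most $b$. Indeed, by the K\"unneth formula a $(b+1)$-fold difference factors through the degree $b$ part of $H_*(M;A)\otimes\widetilde H_*(M;A)^{\otimes(b+1)}$, which is zero. So the action of $t$ on $H_b(M;A)$ is a polynomial function $P(t)$, of degree at most $d$ say, with $P(0)=0$.

Choose $x_0,\dots,x_d\in k_0$ such that $x_I:=\sum_{i\in I}x_i$ is non-zero for all $I\neq\emptyset$. Then $\sum_I(-1)^{|I|}P(x_I)=0$. Thus
\[
z_0:=-\sum_{I\neq\emptyset}(-1)^{|I|}[x_I]
\]
has augmentation $1$ and annihilates $H_b(M;A)$. The spectral sequences of the successive central extensions give $H_b(V;A)$ a finite invariant filtration whose quotients are subquotients of $H_b(M;A)$. Take for $z$ a sufficiently high power of $z_0$.
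\end{proof}

We name the two alternative hypotheses of the main theorem.
\begin{description}
\item[(F)] The root groups are finite, and multiplication by each of their orders is bijective on $A$.
\item[(I)] $G$ is a split Kac--Moody group over an infinite field $k$, and $\theta$ is algebraic.
\end{description}

\begin{prop}\label{prop:key}
Let $\theta$ be tame and $R\in\mcR$. The map
\[
H_i(\Gamma_R;\St(R)\otimes A)\to H_i(\Gamma_R;\St(R^\circ)\otimes A)
\]
induced by restriction is an isomorphism for $i=0$. It is an isomorphism for all $i$ if {\rm(F)} holds, or if {\rm(I)} holds and $A$ is a field.
\end{prop}

\begin{proof}
Write $Q:=R^\circ$, $H:=\Gamma_R=\Gamma_Q$, $V:=(V_Q)_\theta=\Gamma\cap U_Q$ and $M:=\St(Q)\otimes A$. The group $V$ is normal in $H$ and acts trivially on $M$. Choose a $\theta$-stable twin apartment $\Sigma$ meeting $Q$, and let $\omega$ be the residue of $R$ that meets $\Sigma$ and is opposite $Q$. Denote its stabilizers in $H$ and $V$ by $H'$ and $V'$. Proposition~\ref{prop:lift} gives $H=H'V$, so that
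\[
\bar H:=H/V=H'/V'.
\]
By the same proposition, Lemma~\ref{lem:reeder} and Shapiro's lemma, the map in the statement is, up to sign, the map $H_i(H';M)\to H_i(H;M)$ induced by inclusion. It suffices to show that both groups map isomorphically onto $H_i(\bar H;M)$. For $i=0$ this is clear. Under (F) it holds because $V$ and $V'$ are finite of order invertible on $M$, by (R3).

Assume (I), with $A$ a field. The fixed field $k_0$ of $\sigma$ is infinite. Let $\Psi$ be as in Lemma~\ref{lem:core}(3) and put $\lambda:=\lambda_\Psi$. As $\theta$ permutes $\Psi$, we have $\lambda(t)\in\Gamma$ for $t\in k_0^\times$. These elements fix $\Sigma$, so they belong to $H'$.

The set $\Psi$ is stable under the reflections in the roots that cut $Q$. So $\lambda$ is orthogonal to these roots, and $\lambda(t)$ is central in $L_Q$. Since $L_Q$ is transitive on $Q$, the element $\lambda(t)$ acts trivially on $Q$, hence on $M$. Moreover $[\lambda(t),H]\subseteq\Gamma\cap U_Q=V$, so $\lambda(t)$ is central in $\bar H$.

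By \eqref{eq:VQ}, the weight filtration of $V_Q$ induces central series of $V$ and of $V'$ to which Lemma~\ref{lem:NS} applies. Consider the Hochschild--Serre spectral sequence
\[
E^2_{ab}=H_a\bigl(\bar H;H_b(V;A)\otimes\St(Q)\bigr)\ \Longrightarrow\ H_{a+b}(H;M).
\]
For $b>0$ the lemma provides a central element of $\Z\bar H$ of augmentation $1$ that annihilates the coefficients. Such an element acts as the identity on $H_a(\bar H;-)$. Hence $E^2_{ab}=0$ for $b>0$, and $H_*(H;M)\cong H_*(\bar H;M)$. The same argument applies to $V'\leq H'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta$ be a tame quasi-flip of a group $G$ with an RGD system of arbitrary type. Then $\mcP$ is non-empty and $\Gt$ is transitive on the connected components of $|\mcP|$. If $A$ is an abelian group and {\rm(F)} or {\rm(I)} holds, then
\[
H_i^{\Gt}(|\mcP|;A)\longrightarrow H_i(\Gt;A)
\]
is an isomorphism for every $i\geq0$.
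\end{theorem}

\begin{proof}
We begin with the second assertion. Recall that $|\mcR|$ is contractible. By Lemmas~\ref{lem:closure} and~\ref{lem:complex} we must show that the hyperhomology $H_*(\Gamma;\bar C\otimes A)$ vanishes, where $\bar C:=C(\mcR)/C(\mcR_0)$. All terms of $\bar C$ are free abelian. Under (I) it is therefore enough to treat prime fields $A$, by the universal coefficient theorem.

Filter $\bar C$ by $l(m(R))$. This is an exhaustive filtration by subcomplexes. Its quotients are direct sums of complexes
\[
C^m=\bigoplus_{J\subseteq D(m)}C^m_J,\qquad C^m_J:=\bigoplus_{R\in\mcR^m_J}\St(R),
\]
where $m$ is a twisted involution lying in no finite standard parabolic subgroup. Fix such an $m$, and choose $s$ as in Lemma~\ref{lem:pairing}. Filter $C^m$ by the cardinality of $J\setminus\{s\}$. The quotients are direct sums of two-term complexes
\begin{equation}\label{eq:two}
C^m_{J\cup\{s\}}\longrightarrow C^m_J\qquad(J\subseteq D(m)\setminus\{s\}).
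\end{equation}

By Lemma~\ref{lem:pairing}, each $R'\in\mcR^m_{J\cup\{s\}}$ contains exactly one $R\in\mcR_J^m$, and every $R$ arises exactly once. The two residues have the same core $Q$, and hence the same stabilizer $\Gamma_Q$. So \eqref{eq:two} is, up to sign, a direct sum of complexes induced from the restriction maps $\St(R')\to\St(R)$ of $\Gamma_Q$-modules. In the sequence
\[
\St(R')\to\St(R)\to\St(Q),
\]
the second map and the composite induce isomorphisms on $H_*(\Gamma_Q;-\otimes A)$, by Proposition~\ref{prop:key}. Hence so does the first. Thus \eqref{eq:two} has vanishing hyperhomology. Homology commutes with direct limits, so the same holds for $\bar C$.

For the first assertion, note that in each degree all the subcomplexes above are direct summands as $\Gamma$-modules. We may therefore repeat the argument with coinvariants in place of hyperhomology, using only the case $i=0$, $A=\Z$ of Proposition~\ref{prop:key}. It shows that $C(\mcR_0)_\Gamma\to C(\mcR)_\Gamma$ is a quasi-isomorphism. In degree zero this reads $H_0(|\mcP|;\Z)_\Gamma\cong\Z$.
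\end{proof}

\begin{example}\label{ex:CT}
Give $G\times G$ the RGD system whose second factor carries the opposite root group datum, and let $\theta$ exchange the factors. Each $V_R$ has the form $V\times V$ with the factors exchanged, so $\theta$ is tame. The fixed group is $G$. The Phan residues are the pairs of opposite residues of the twin building of $G$, so $\mcP=\coprod_JG/L_J$ by (R1). Under (F), Theorem~\ref{thm:main} says that
\[
\hocolim_{J\text{ spherical}}BL_J\longrightarrow BG
\]
is an isomorphism on homology with coefficients in $A$. For Kac--Moody groups over finite fields this is Foley's decomposition \cite{Foley}.
\end{example}

\begin{example}\label{ex:nagao}
Let $G=\mathrm{SL}_2(k[t,t^{-1}])$ with $\charac k\neq2$, and let $\theta$ send $t$ to $t^{-1}$. Then $\Gt=\mathrm{SL}_2(k[x])$ with $x=t+t^{-1}$. The quotient of the tree $\mcC_+$ is Nagao's ray, and only its initial vertex comes from a Phan residue. Thus $\mcP$ is the discrete set $\Gt/\mathrm{SL}_2(k)$. For infinite $k$ the theorem returns Knudson's isomorphism $H_*(\mathrm{SL}_2(k))\cong H_*(\mathrm{SL}_2(k[x]))$. For $k=\F_3$, Nagao's amalgam shows that $H_1(\Gt;\F_3)$ is infinite. So the condition on $A$ in (F) cannot be dropped.
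\end{example}

\section{Applications}

\subsection{Conjugacy classes of involutions}

Let $\mcI$ be the set of involutions in the coset $G\theta$ of $G\rtimes\Z/2$. Then $\mcI/G=H^1(\Z/2,G)$, where $G$ acts by conjugation. Each $\tau\in\mcI$ acts as a quasi-flip with the same diagram automorphism as $\theta$. In both cases of Proposition~\ref{prop:tame}, all elements of $\mcI$ are tame. For $J=\theta(J)$ spherical put
\[
\mcI_J:=\{\tau\in\mcI\mid\tau R_J(c_+)=R_J(c_-)\}.
\]
This set is empty or contained in a single coset of $L_J$, and it increases with $J$.

\begin{theorem}\label{thm:witt}
If all elements of $\mcI$ are tame, then the natural map $\colim_J\,\mcI_J/L_J\to\mcI/G$ is bijective, where $J$ runs through the $\theta$-stable spherical subsets of $S$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the poset of pairs $(\tau,R)$, where $\tau\in\mcI$ and $R$ is a spherical Phan residue for $\tau$. Two pairs are comparable if they have the same $\tau$ and nested residues. By (R1), the $G$-orbits of pairs with $R$ of type $J$ correspond to $\mcI_J/L_J$.

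If $(\tau,R)\leq(\tau,R')$, we can move a pair of opposite chambers of $R$ and $\tau R$ to $(c_+,c_-)$. This puts both $R$ and $R'$ in standard position. So the colimit is the set of $G$-orbits on the components of $|\mathcal X|$. By the first assertion of Theorem~\ref{thm:main}, exactly one such orbit lies over each conjugacy class in $\mcI$.
\end{proof}

The group $\widehat\Gamma:=\pi_1(E\Gamma\times_\Gamma|\mcP|)$ is the fundamental group of the complex of stabilizers of Phan residues. A Phan-type theorem asserts that $\widehat\Gamma\to\Gt$ is an isomorphism. In general this map is not even surjective, but the following survives.

\begin{cor}
If $\theta$ is tame and {\rm(I)} holds, then $\widehat\Gamma\to\Gt$ induces isomorphisms on all quotients by terms of the lower central series.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} the map is bijective on $H_1$ and surjective on $H_2$, with integer coefficients. Apply Stallings' theorem \cite{Sta}.
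\end{proof}

\subsection{Finite fields}

\begin{cor}\label{cor:fg}
Let $T$ be finite, let the root groups be finite $p$-groups, and let $\theta$ be tame. Then $H_i(\Gt;\Z[1/p])$ is a finitely generated $\Z[1/p]$-module for every $i$. Moreover, $\Gt$ has the rational homology of the finite complex $|\mcP|/\Gt$.
\end{cor}

\begin{proof}
The groups $L_J$ are finite. The $\Gamma$-orbits of Phan residues of type $J$ inject into the finite set $\mcI_J/L_J$. A chain in $\mcP$ is determined by its smallest member and the types of the others. So $\Gamma$ acts on $|\mcP|$ with finite stabilizers and finitely many orbits of simplices, and Theorem~\ref{thm:main} applies.
\end{proof}

Now let $G$ be a split Kac--Moody group over $\F_{q^2}$, of characteristic $p$. Let $\theta$ be the composite of the Chevalley involution with the field automorphism $a\mapsto a^q$. Its fixed group is the \Defn{unitary form} of $G$. This quasi-flip exchanges $c_+$ and $c_-$, acts trivially on $S$, and is tame by Proposition~\ref{prop:tame}(2).

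For spherical $J$ there is a connected reductive group $\bL_J$ over $\overline{\F}_q$ with a Frobenius endomorphism $F$ such that
\[
L_J=\bL_J^{F^2},\qquad \theta|_{L_J}=F,\qquad (L_J)_\theta=\bL_J^F .
\]
On the standard maximal torus, $F$ acts by $t\mapsto t^{-q}$.

\begin{theorem}\label{thm:unitary}
For every split Kac--Moody group over $\F_{q^2}$ with unitary form $\Gt$, the map
\[
\hocolim_{J\text{ spherical}}B(L_J)_\theta\longrightarrow B\Gt
\]
is an isomorphism on homology with coefficients in any $\Z[1/p]$-module. In particular, for all $i>0$ the group $H_i(\Gt;\Z[1/p])$ is finite and $H_i(\Gt;\Q)=0$.
\end{theorem}

\begin{proof}
Let $R$ be a spherical Phan residue of type $J$. By (R1) there is $g\in G$ with $R=gR_J(c_+)$ and $\theta R=gR_J(c_-)$. Then $z:=g^{-1}\theta(g)$ lies in $L_J$ and satisfies $zF(z)=1$. By Lang's theorem $z=xF(x)^{-1}$ with $x\in\bL_J$, and $zF(z)=1$ means $x\in L_J$. So $gx\in\Gt$ maps $R_J(c_+)$ to $R$.

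Hence $\mcP$ is the coset poset $\coprod_J\Gt/(L_J)_\theta$, and its Borel construction is the stated homotopy colimit. Apply Theorem~\ref{thm:main}. The quotient $|\mcP|/\Gt$ realizes the poset of spherical subsets of $S$, which has a least element and so is contractible. The last assertion now follows from Corollary~\ref{cor:fg}.
\end{proof}

For instance, if $S=\{s,t\}$ and $m_{st}=\infty$, then $\Gt$ is not finitely generated \cite[Section~7]{GHM}. Away from $p$ it nevertheless has the homology of the amalgam $(L_{\{s\}})_\theta*_{T_\theta}(L_{\{t\}})_\theta$ of finite groups.

\subsection{Ennola duality}

Ennola's principle says that a unitary form over $\F_q$ behaves like the split group over a field with $-q$ elements. Let $\ell$ be an odd prime dividing $q^d+1$ for some odd $d$. Equivalently, $-q$ has odd order modulo $\ell$. Then $-q$ and $q^2$ generate the same closed subgroup of $\Z_\ell^\times$, which suggests comparing $\Gt$ with $G$ itself. For finite groups, such comparisons are the subject of \cite{BMO}. We need one that is induced by inclusion, and give a direct proof.

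\begin{lemma}\label{lem:finite}
For $\ell$ as above and $\bL=\bL_J$, the inclusion $\bL^F\to\bL^{F^2}$ is an isomorphism on homology with coefficients in $\F_\ell$.
\end{lemma}

\begin{proof}
By the stable element theorem of Cartan and Eilenberg, it suffices to show that $\bL^F$ has index prime to $\ell$ and controls the fusion of its $\ell$-subgroups.

Let $d_1,d_2,\dots$ be the degrees of the basic invariants of $W_J$ acting on the character space of the maximal torus. By the order formula \cite[Section~2.9]{Carter}, the index is a power of $q$ times $\prod_i|(-q)^{d_i}+1|$. This is prime to $\ell$, as $-1$ is not a power of $-q$ modulo $\ell$.

Let $Q\leq\bL^F$ be an $\ell$-subgroup and put $\bC:=C_\bL(Q)$. We claim that $\bC/\bC^\circ$ has odd order. All elements of $\bL$ have finite order, so it is enough to show that every $x\in\bC$ of $2$-power order lies in $\bC^\circ$.

Suppose that $p$ is odd. Then $x$ is semisimple, and it lies in every maximal torus of $\mathbf M:=C_\bL(x)^\circ$. Take a power $F_1$ of $F$ that fixes $x$. The number of $F_1$-stable maximal tori of $\mathbf M$ is a power of $p$ \cite[Theorem~3.4.1]{Carter}, so $Q$ normalizes one of them. On this torus, the norm map $y\mapsto\prod_{g\in Q}gyg^{-1}$ has connected image contained in $\bC$. The image contains $x^{|Q|}$, which generates $\langle x\rangle$.

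Suppose that $p=2$. By the Borel--Tits theorem \cite{BT}, there is a parabolic subgroup that contains $C_\bL(x)$ and has $x$ in its unipotent radical. By the Schur--Zassenhaus theorem, $Q$ lies in one of its Levi subgroups. So a cocharacter centralizing $Q$ contracts $x$ to $1$, and again $x\in\bC^\circ$. This proves the claim.

Now let $g\in\bL^{F^2}$ satisfy $gQg^{-1}\leq\bL^F$. Then $z:=g^{-1}F(g)$ lies in $\bC$, and $F(z)=z^{-1}$. By the claim, some power $y$ of $z$ satisfies $y^2\in z\bC^\circ$. Then $y^{-1}zF(y)\in\bC^\circ$, and Lang's theorem for $\bC^\circ$ gives $z=xF(x)^{-1}$ with $x\in\bC$. The element $gx$ lies in $\bL^F$ and induces the same map on $Q$ as $g$.
\end{proof}

\begin{theorem}\label{thm:ennola}
Let $G$ be a split Kac--Moody group over $\F_{q^2}$ with unitary form $\Gt$. Let $\ell$ be an odd prime dividing $q^d+1$ for some odd $d$. Then the inclusion induces an isomorphism
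\[
H_*(\Gt;\F_\ell)\cong H_*(G;\F_\ell),
\]
and hence an equivalence of $\ell$-completed classifying spaces.
\end{theorem}

\begin{proof}
The inclusions of subgroups give a commutative square
\[
\begin{array}{ccc}
\hocolim_J B(L_J)_\theta&\longrightarrow&B\Gt\\
\big\downarrow&&\big\downarrow\\
\hocolim_J BL_J&\longrightarrow&BG.
\end{array}
\]
On homology with coefficients in $\F_\ell$, the top map is an isomorphism by Theorem~\ref{thm:unitary}, the bottom map by Example~\ref{ex:CT}, and the left map by Lemma~\ref{lem:finite}. Hence so is the right map.
\end{proof}

\end{document}
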